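\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sub}{\operatorname{Sub}(\Qbar)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Undefinability of arbitrary sets\\ in most algebraic extensions of $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be any subset of $\Q$. We show that the fields $L\subseteq\Qbar$ having an infinite, coinfinite, first-order definable subset $D$ with $D\cap\Q=Z$ form a meager set, which is also null for the measures induced by Haar measure. Meagerness was known for universal formulas when $Z$ is not thin. We also treat relations of every arity. A fixed subset of $\Qbar^n$ is almost never definable unless it is definable without quantifiers. For $Z\subseteq\Q^n$ we determine, up to a meager null set, the fields in which $Z$ is cut out by a definable set. In the plane, all exceptions to undefinability come from quantifier-free formulas and cosets on elliptic curves. The tools are Hilbert's Irreducibility Theorem and a normal form for definable sets in pseudo algebraically closed fields.
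\end{abstract}

\maketitle

\section{Introduction}

Write $\Sub$ for the space of subfields of $\Qbar$, with the topology induced from $2^{\Qbar}$. Given a set of algebraic numbers, one would like to know how many of these fields can define it. Eisentr\"ager, Miller, Springer and Westrick \cite{EMSW} proved that if $Z\subseteq\Q$ is not thin in the sense of Serre, then
$$S_Z=\{L\in\Sub: \text{some coinfinite, universally definable $C\subseteq L$ has } C\cap\Q=Z\}$$
is meager. We remove both the restriction on the set and the restriction on the formula, and we then solve the corresponding problems in several variables.

Throughout, \emph{definable} means definable by a first-order formula in the language of rings, with parameters. The \emph{trace} of $D\subseteq L^n$ is $D\cap\Q^n$. Our exceptional sets are \emph{negligible} in the sense of Definition \ref{def:neg}. Such a set is meager, and for every $e\geq1$ it is null for the law $\mu_e$ of the fixed field of $e$ independent Haar-random elements of $\Gal(\Qbar/\Q)$.

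\begin{thm}\label{thm:one}
Let $Z\subseteq\Q$ be arbitrary. For all $L$ outside a negligible subset of $\Sub$, no infinite, coinfinite, definable subset of $L$ has trace $Z$. In fact, the trace of every such subset differs from $Z$ on a set that is not thin.
\end{thm}

Thus $S_Z$ is meager if and only if $Z$ is infinite, since $S_Z=\Sub$ for finite $Z$. The new cases include the squares and the powers of $2$. One cannot replace ``negligible'' by ``nowhere dense'', because $\Z$ is definable in every number field \cite{Rob}.

For a set prescribed on all of $\Qbar$, the answer is the same in every arity.

\begin{thm}\label{thm:two}
Let $A\subseteq\Qbar^n$ be arbitrary. For all $L$ outside a negligible subset of $\Sub$, the set $A\cap L^n$ is definable in $L$ only if it is definable by a quantifier-free formula.
\end{thm}

Traces behave differently when $n\geq2$. For $Z\subseteq\Q^n$, put
$$T_Z=\{L\in\Sub: Z\text{ is the trace of a definable subset of }L^n\}.$$
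Call a nonzero polynomial $h$ over $\Q$, in one variable, a \emph{certificate} for a pair $Z,Z'\subseteq\Q^n$ if there are quasi-finite morphisms $X\to\A^n$ and $X'\to\A^n$ of affine $\Q$-varieties such that
\begin{enumerate}
\item[(i)] every point of $Z$ lifts to $X(\Q)$, and every point of $Z'$ lifts to $X'(\Q)$;
\item[(ii)] some regular function $u$ on $X\times_{\A^n}X'$ satisfies $h(u)=0$.
\end{enumerate}
For example, $h(t)=t^2-2$ is a certificate for the nonzero squares and their doubles. Let $O(Z,Z')$ be the open set of fields in which some certificate for $Z,Z'$ has no root.

\begin{thm}\label{thm:three}
Let $Z,Z'\subseteq\Q^n$ be arbitrary. If $L\in O(Z,Z')$, then an existential formula without parameters defines a subset of $L^n$ that contains $Z$ and misses $Z'$. The fields outside $O(Z,Z')$ in which any definable set does so form a negligible set.
\end{thm}

Taking $Z'=\Q^n\setminus Z$ determines $T_Z$ up to a negligible set. It is negligible if every certificate has a rational root, and otherwise it contains a neighborhood of the field $\Q$.

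In the plane the criterion gives an explicit list. Let $\E$ be an elliptic curve over $\Q$, and let $\nu:\E^\circ\to\A^2$ be an immersion over $\Q$ of a dense open subset. For $R\in\E(\Q)$ and $m\geq1$, we call $\nu(\E^\circ\cap(R+m\E(\Q)))$ an \emph{elliptic coset}.

\begin{thm}\label{thm:four}
If $Z\subseteq\Q^2$ is a finite union of elliptic cosets and quantifier-free definable subsets of $\Q^2$, then $T_Z$ contains a dense open set. For every other $Z\subseteq\Q^2$, the set $T_Z$ is negligible.
\end{thm}

We do not obtain such a list for $n\geq3$. The natural guess is that all exceptions come from unramified covers of projective varieties. Theorem \ref{thm:exotic} disproves this guess for large $n$, using the recent theorem of Bhargava and Burungale \cite{BB} that $\Z$ is Diophantine in $\Q$. Nothing else in the paper depends on that preprint.

\subsection{Outline of the paper}
Section \ref{sec:back} introduces negligible sets and reduces our problems to pseudo algebraically closed (PAC) fields. In Section \ref{sec:covers}, a finite Galois cover is used to define an equivalence relation on the points of its base, which we call being \emph{linked}. Section \ref{sec:normal} proves that every definable set in a PAC field is a union of linking classes for finitely many covers. Each class is the image of the points of a geometrically integral variety, so Hilbert's Irreducibility Theorem applies to it. This gives Theorems \ref{thm:one} and \ref{thm:two} in Section \ref{sec:main}, along with versions for computable fields and for isomorphism types. Section \ref{sec:traces} proves Theorems \ref{thm:three} and \ref{thm:four}. The additional idea there is to take limits of decomposition groups of rational points.

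\subsection{Previous work on definability in generic fields}
The closest results are those of \cite{EMSW} and of Dittmann and Fehm \cite{DF}. Dittmann and Fehm showed that the Hilbertian PAC fields are comeager. They deduced that $\Z$, the ring of integers $\OO_L$, and any fixed number field are definable in only a meager set of fields. Their remark on bounded PAC fields gives the analogue for the measures $\mu_e$. These arguments allow all formulas, but they use the ring structure of the set to be defined. Our theorems require no structure on the set. They also address the question of measure raised at the end of \cite{EMSW}, since the measures $\mu_e$ involve no arbitrary choices.

Several ingredients are borrowed. Combining Hilbert's theorem with the Borel--Cantelli lemma is the method of Jarden's PAC Nullstellensatz \cite[Theorem 18.6.1]{FJ} and of Jarden and Razon \cite{JR}. Specializing a variety at a point of a non-thin set is the key step of \cite{EMSW}. Lemma \ref{lem:embed} is a form of the embedding lemma of Jarden and Kiehne \cite{JK}, which underlies the description of types in PAC fields by Cherlin, van den Dries and Macintyre \cite{CDM}. Our normal form follows from it by compactness and may be familiar to specialists. It is modeled on Galois stratification \cite{FS}, but assumes nothing about the absolute Galois group.

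\section{Background from topology and number theory}\label{sec:back}

For $L\in\Sub$ we write $G_L=\Gal(\Qbar/L)$. The sets $\{L:L\cap N=F\}$, with $N/\Q$ finite Galois and $F\subseteq N$, are a basis for the topology. Varieties may be reducible or empty. Given a morphism $X\to\A^n$, we write $\im X(L)$ for the image of $X(L)$ in $L^n$.

\subsection{Negligible sets}

\begin{defn}\label{def:neg}
A subset of $\Sub$ is \emph{negligible} if it is covered by countably many sets of the form
$$\mathcal N=\{L\supseteq F: E_i\not\subseteq L\text{ for all }i\},$$
where $F$ is a number field and $E_1,E_2,\ldots$ are linearly disjoint extensions of $F$ of bounded degree.
\end{defn}

\begin{lemma}
Negligible sets are meager, and are $\mu_e$-null for every $e\geq1$.
\end{lemma}
\begin{proof}
The preimage of $\mathcal N$ in $G_\Q^e$ is $G_F^e\setminus\bigcup_iG_{E_i}^e$. By linear disjointness, the subgroups $G_{E_i}^e$ are independent events in $G_F^e$. Their probabilities $[E_i:F]^{-e}$ are bounded below, so $\mu_e(\mathcal N)=0$. The basic open set $\{L:L\cap N=F'\}$ has positive $\mu_e$-measure as soon as $e$ elements generate $\Gal(N/F')$. Hence the closed set $\mathcal N$ has empty interior.
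\end{proof}

We will always prove negligibility with the following test.

\begin{lemma}\label{lem:test}
Let $S\subseteq\Sub$ consist of fields containing a number field $F$, and let $d\geq1$. Suppose that for every finite Galois extension $N/\Q$ containing $F$, there is an extension $E/F$ of degree at most $d$ such that $E\cap N=F$ and no member of $S$ contains $E$. Then $S$ is negligible.
\end{lemma}
\begin{proof}
Choose $E_{i+1}$ by applying the hypothesis to some $N\supseteq FE_1\cdots E_i$. Since $N/F$ is Galois, $E_{i+1}$ is linearly disjoint from $N$ over $F$.
\end{proof}

\subsection{Thin sets}
A subset of $\Q^d$ is \emph{thin} if it lies in $\im X(\Q)$ for some morphism of $\Q$-varieties $X\to\A^d$ with finite generic fiber and no rational section. A finite union of thin sets is thin, and $\Q^d$ is not thin \cite[Chapter 3]{Serre}.

\begin{lemma}[Hilbert's Irreducibility Theorem]\label{lem:hit}
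Let $F\subseteq N$ be number fields, let $X$ be a geometrically integral $F$-variety of dimension $d\geq1$, and let $\pi:X\to\A^d_F$ be dominant. For all $t\in\Q^d$ outside a thin set, the fiber over $t$ is nonempty, and each $y\in X(\Qbar)$ in it satisfies $[F(y):F]=\deg\pi$ and $F(y)\cap N=F$.
\end{lemma}
\begin{proof}
The variety $X_N$ is integral. So for $t$ outside a thin subset of $N^d$, its fiber is the spectrum of a field of degree $\deg\pi$ over $N$ \cite[Proposition 3.3.5]{Serre}. A thin subset of $N^d$ meets $\Q^d$ in a thin set \cite[Proposition 3.2.1]{Serre}.
\end{proof}

\subsection{Pseudo algebraically closed fields}
A field is \emph{PAC} if every geometrically integral variety over it has a rational point. This is a first-order property, and it suffices to check it on plane curves \cite[Chapter 11]{FJ}.

\begin{prop}\label{prop:pac}
The fields in $\Sub$ that are not PAC form a negligible set.
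\end{prop}
\begin{proof}
Such a field lies in $\{L\supseteq F:X(L)=\emptyset\}$ for some number field $F$ and some geometrically integral affine curve $X$ over $F$. There are countably many of these sets. Each is negligible by Lemmas \ref{lem:test} and \ref{lem:hit}, applied to a dominant map $X\to\A^1_F$.
\end{proof}

\section{Covers and linked points}\label{sec:covers}

By a \emph{cover} we mean a finite \'etale Galois morphism $W\to V$ of smooth integral affine $\Q$-varieties, where $V$ is locally closed in $\A^n$. Let $G$ be its group, acting on the coordinate ring $\OO(W)$. A \emph{sheet} is a connected component of $W_{\Qbar}$. Viewing points of $W(\Qbar)$ as homomorphisms $\OO(W)\to\Qbar$, two points lie on the same sheet exactly when they agree on the elements of $\OO(W)$ that are algebraic over $\Q$.

The group $\Pi=G_\Q\times G$ acts on $W(\Qbar)$ by $(\sigma,g)w=\sigma\circ w\circ g^{-1}$. Let $\Gamma_w$ be the stabilizer of $w$, an open subgroup, and put $\Pi_L=G_L\times G$. We regard $G$ and the subgroups of $G_\Q$ as subgroups of $\Pi$. Since $G$ acts simply transitively on each fiber, $\Gamma_w\cap\Pi_L$ is the graph of a homomorphism $G_L\to G$ whenever $w$ lies over a point of $V(L)$.

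\begin{defn}
Points $a,b\in V(L)$ are \emph{linked over $L$} if they have lifts $w,w'\in W(\Qbar)$ on the same sheet with $\Gamma_w\cap\Pi_L=\Gamma_{w'}\cap\Pi_L$.
\end{defn}

\begin{lemma}\label{lem:twist}
Let $H\subseteq\Pi$ be an open subgroup preserving a sheet $W^0$, and let $G_F$ be its image in $G_\Q$. There is a geometrically integral $F$-variety $X_H$, finite \'etale over $V_F$, with the following property. For every $L\supseteq F$, a point $a\in V(L)$ lies in $\im X_H(L)$ if and only if some $w\in W^0$ above $a$ satisfies $\Gamma_w\cap\Pi_L\subseteq H$.
\end{lemma}
\begin{proof}
The finite group $H_0=H\cap G$ acts freely on $W^0$. The group $H/H_0=G_F$ acts continuously and semilinearly on the affine variety $W^0/H_0$. Let $X_H$ be the model over $F$ given by Galois descent.

Let $w\in W^0$ lie above $a\in V(L)$. The orbit $H_0w$ is an $L$-point of $X_H$ exactly when $(\sigma,g)w\in H_0w$ for all $(\sigma,g)\in H\cap\Pi_L$. If $(\sigma,g')$ is the element of $\Gamma_w$ above $\sigma$, then $(\sigma,g)w=(1,gg'^{-1})w$. This lies in $H_0w$ if and only if $(1,gg'^{-1})\in H_0$, that is, $(\sigma,g')\in H$.
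\end{proof}

\begin{cor}\label{cor:class}
Let $F$ be a number field and $a\in V(F)$. Let $V^0$ be the component of $V_F$ containing $a$, which is geometrically integral. There is a geometrically integral $F$-variety $X_a$, finite and surjective over $V^0$, such that for every $L\supseteq F$ the set $\im X_a(L)$ consists of the points linked to $a$ over $L$.
\end{cor}
\begin{proof}
Fix $w$ above $a$, and apply Lemma \ref{lem:twist} to $H=\Gamma_w\cap\Pi_F$ and the sheet through $w$. After translating both lifts by an element of $G$, any link to $a$ uses the lift $w$. Finally, two graphs of maps $G_L\to G$ are equal as soon as one contains the other.
\end{proof}

\section{A normal form for first-order definitions}\label{sec:normal}

Let $M$ be an $\aleph_1$-saturated PAC field of characteristic zero, and put $G_M=\Gal(\overline M/M)$. Call a subfield of $\overline M$ \emph{admissible} if it is countable, algebraically closed and stable under $G_M$.

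\begin{lemma}\label{lem:embed}
Every $G_M$-equivariant isomorphism $\Phi:\Omega\to\Omega'$ of admissible fields restricts to a partial elementary map of $M$, from $\Omega\cap M$ onto $\Omega'\cap M$.
\end{lemma}
\begin{proof}
By equivariance, $\Phi$ maps $\Omega\cap M$ onto $\Omega'\cap M$. We show that these maps form a back-and-forth system. By symmetry it suffices, given $c\in M$, to extend $\Phi$ equivariantly to the admissible field $\Omega_1=\overline{\Omega(c)}$.

Form $R=\Omega_1\otimes_\Omega\overline M$, where $\Omega$ maps to $\overline M$ by $\Phi$. This is a domain, since $\Omega$ is algebraically closed. As $\Phi$ is equivariant, the rule $\sigma(x\otimes y)=\sigma x\otimes\sigma y$ defines a semilinear action of $G_M$ on $R$, with open stabilizers. By Galois descent, $R=R_0\otimes_M\overline M$, where $R_0$ is the ring of invariants.

Every finitely generated $M$-subalgebra of $R_0$ is therefore geometrically integral, and so has an $M$-homomorphism to $M$. The algebra $R_0$ has countable dimension, so it has a countable presentation. Saturation now gives an $M$-homomorphism $R_0\to M$. Its base change $R\to\overline M$ is equivariant. Restricting it to $\Omega_1\otimes1$ gives an equivariant embedding that extends $\Phi$, and the image is admissible.
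\end{proof}

A \emph{stratification} is a finite family of covers whose bases, the \emph{strata}, partition $\A^n$. Up to isomorphism there are countably many. Two points are linked for a stratification if they lie in the same stratum and are linked for its cover.

\begin{thm}[Normal Form for First-Order Definitions]\label{thm:normal}
Let $L\in\Sub$ be PAC and let $D\subseteq L^n$ be definable. There is a stratification for which no point of $D$ is linked over $L$ to a point of $L^n\setminus D$.
\end{thm}
\begin{proof}
Let $V\subseteq\A^n$ be integral, affine and locally closed. By Noetherian induction, it suffices to find a cover of a dense open subset of $V$ with the stated property.

Put $K=\Q(V)$, and write $\overline K$ as the union of finite Galois extensions $K_1\subseteq K_2\subseteq\cdots$ of $K$. Choose principal localizations $A_1\subseteq A_2\subseteq\cdots$ of $\OO(V)$, with union $K$, such that $A_j$ is smooth and its integral closure $B_j$ in $K_j$ is \'etale over $A_j$. Then $\Spec B_j\to\Spec A_j$ is a cover, and $\bigcup_jB_j=\overline K$. Suppose that for every $j$ this cover links some $a_j\in D$ to some $b_j\in L^n\setminus D$, by lifts $w_j,w_j':B_j\to\Qbar$.

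Fix a nonprincipal ultrafilter on $\mathbb N$, and let $M$ be the ultrapower of $L$. It is PAC and $\aleph_1$-saturated. We take $\overline M$ inside the ultrapower of $\Qbar$. The rules
$$\alpha(x)=[w_j(x)]_j,\qquad\beta(x)=[w'_j(x)]_j$$
define embeddings of $\overline K$ that send $K$ into $M$. Their images are thus admissible subfields of $\overline M$. The isomorphism $\Phi=\beta\alpha^{-1}$ sends the tuple $[a_j]$ to $[b_j]$. It fixes $\Qbar$ pointwise, because $w_j$ and $w_j'$ lie on the same sheet.

We claim that $\Phi$ is equivariant. A sequence $(\sigma_j)$ in $G_L$ induces an element $\sigma\in G_M$. Since the points are linked, there are $g_j\in\Gal(K_j/K)$ with $\sigma_jw_j=w_jg_j$ and $\sigma_jw_j'=w_j'g_j$. Let $g\in\Gal(\overline K/K)$ be the limit of the $g_j$ along the ultrafilter. Then $\sigma\alpha=\alpha g$ and $\sigma\beta=\beta g$, so $\Phi$ commutes with $\sigma$. The automorphisms $\sigma$ obtained in this way form a subgroup of $G_M$ with fixed field $M$. That subgroup is dense, and the claim follows.

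By Lemma \ref{lem:embed}, the tuples $[a_j]$ and $[b_j]$ satisfy the same formulas in $M$ with parameters from $L$. By \L o\'s's theorem, the formula defining $D$ holds for the first and fails for the second. This is a contradiction.
\end{proof}

\section{The negligibility of definability}\label{sec:main}

\begin{prop}\label{prop:meet}
If $Z\subseteq\Q$ is not thin, then for all $L$ outside a negligible set, every infinite definable subset of $L$ meets $Z$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:pac} we need only consider PAC fields $L$. Let $D\subseteq L$ be infinite and definable, and choose a stratification as in Theorem \ref{thm:normal}. The open stratum contains a point $a\in D$. Put $F=\Q(a)$. Corollary \ref{cor:class} gives a geometrically integral curve $X_a$ over $F$, dominating $\A^1_F$, with $\im X_a(L)\subseteq D$.

If $D$ misses $Z$, then $L$ belongs to
$$S=\{L'\supseteq F:\im X_a(L')\cap Z=\emptyset\}.$$
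Only countably many sets $S$ arise, so it suffices to show that each is negligible. Given $N\supseteq F$, Lemma \ref{lem:hit} yields $t\in Z$ and $y\in X_a(\Qbar)$ above $t$ such that $F(y)\cap N=F$, with $[F(y):F]$ independent of $N$. No member of $S$ contains $F(y)$, so Lemma \ref{lem:test} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The statement is unchanged if $Z$ and the definable set are replaced by their complements. Since $Z$ and $\Q\setminus Z$ cannot both be thin, we may assume that $Z$ is not thin. There are thin sets $Y_1,Y_2,\ldots\subseteq\Q$ such that every thin subset of $\Q$ lies in one of them. Apply Proposition \ref{prop:meet} to each of the non-thin sets $Z\setminus Y_i$. For $L$ outside a negligible set and $D\subseteq L$ definable and coinfinite, $L\setminus D$ meets every $Z\setminus Y_i$. Hence $Z\setminus D$ is not thin.
\end{proof}

\begin{rem}
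Thinness cannot be dropped from Proposition \ref{prop:meet}. A thin set $Z$ lies, up to finitely many points, in $\bigcup_{i\le r}\im C_i(\Q)$, where the $C_i$ are geometrically integral curves of degree at least $2$ over $\A^1$. In a Hilbertian field $L$ the complement of $\bigcup_i\im C_i(L)$ is infinite, and the Hilbertian fields are comeager \cite{DF}. So thinness is the exact condition for whether $Z$ can be \emph{avoided} by an infinite definable set in a generic field.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Again let $L$ be PAC. Suppose that $D=A\cap L^n$ is definable, but not without quantifiers, and choose a stratification as in Theorem \ref{thm:normal}. The geometric components of the strata partition $\Qbar^n$ into locally closed sets. Each meets $L^n$ in a quantifier-free definable set, as one sees by expanding its equations in a basis over $L$. So some component $V^0$ contains both a point $a\in D$ and a point $b\in L^n\setminus D$. In particular $d=\dim V^0\geq1$.

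Let $F=\Q(a,b)$, and take $X_a$ and $X_b$ from Corollary \ref{cor:class}. Both are finite and surjective over $V^0$. The field $L$ belongs to
$$S=\{L'\supseteq F:\ \im X_a(L')\subseteq A\ \text{ and }\ \im X_b(L')\cap A=\emptyset\}.$$
As before, it suffices to show that each of these countably many sets is negligible.

Fix a finite surjective morphism $V^0\to\A^d_F$. Given $N\supseteq F$, choose $t\in\Q^d$ satisfying the conclusion of Lemma \ref{lem:hit} for both $X_a$ and $X_b$, and choose $x\in V^0(\Qbar)$ above $t$. If $x\notin A$, let $y$ be a point of $X_a(\Qbar)$ above $x$. If $x\in A$, let $y$ be a point of $X_b(\Qbar)$ above $x$. In either case no member of $S$ contains $F(y)$. Moreover $F(y)\cap N=F$, and $[F(y):F]$ is bounded independently of $N$. Lemma \ref{lem:test} completes the proof.
\end{proof}

\subsection{Computable fields}
With the normal form, the effective construction of \cite[\S5.1]{EMSW} applies to every computable set and every formula.

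\begin{cor}
Let $Z\subseteq\Q$ be computable. Every nonempty open subset of $\Sub$ contains a computable subfield of $\Qbar$ in which no infinite, coinfinite, definable set has trace $Z$.
\end{cor}
\begin{proof}
We may assume that $Z$ is not thin. At each stage we keep a number field $F$ and a finite set $B\subseteq\Qbar\setminus F$ of excluded elements, beginning with a pair that describes a basic open subset of the given set. Computably list the elements $c\in\Qbar$ and, with infinite repetition, the irreducible $f\in\Qbar[x,y]$ that involve $y$.

On reaching $c$, adjoin it to $F$ if $F(c)\cap B=\emptyset$, and otherwise add it to $B$. On reaching an $f$ with coefficients in $F$, search for an unused $t\in Z$ and a root $s$ of $f(t,y)$ with $F(s)\cap B=\emptyset$, and adjoin $s$. The search ends by Lemma \ref{lem:hit}.

The union $L$ is computable and PAC. Every geometrically integral curve over $L$ dominating $\A^1$ is birational over $\A^1$ to one of the curves $f=0$, so it has an $L$-point above $Z$. By the first paragraph of the proof of Proposition \ref{prop:meet}, every infinite definable subset of $L$ meets $Z$. In particular, a coinfinite definable set does not contain $Z$.
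\end{proof}

\subsection{Fields up to isomorphism}
The quotient map $q:\Sub\to\Sub/\!\cong$ is continuous and open, and its target is a Cantor space \cite[\S5.2]{EMSW}. If $S\subseteq\Sub$ is meager and invariant under isomorphism, then $q(S)$ is meager. Indeed, take a dense $G_\delta$ set $C$ disjoint from $S$. Preimages of meager sets under $q$ are meager, so $q(C)$ is non-meager in every nonempty open set. Being analytic, $q(C)$ has the Baire property and is therefore comeager. By invariance it misses $q(S)$. Thus the meagerness assertions in Theorems \ref{thm:one}, \ref{thm:three} and \ref{thm:four} also hold for isomorphism types.

\section{Traces in several variables}\label{sec:traces}

\subsection{The general criterion}
The closed subgroups of a group $\Pi=G_\Q\times G$ form a compact space, the inverse limit of the finite sets of subgroups of the quotients $\Pi/U$. Here $U$ runs over the open normal subgroups of $G_\Q$, and the sets $\{\Gamma:\Gamma U=HU\}$ are a neighborhood basis at $H$.

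\begin{proof}[Proof of Theorem \ref{thm:three}]
Suppose that a certificate $h$, with data $X,X',u$, has no root in $L$. Then $X\times_{\A^n}X'$ has no $L$-point. So $\im X(L)$ contains $Z$ and misses $Z'$, which proves the first assertion.

For the second, fix a stratification. Let $S$ be the set of PAC fields $L\notin O(Z,Z')$ over which no point of $Z$ is linked to a point of $Z'$. By Proposition \ref{prop:pac} and Theorem \ref{thm:normal}, it suffices to show that $S$ is negligible.

\emph{Step 1: limits of decomposition groups.} Let $W\to V$ be one of the covers, with $V(\Q)\neq\emptyset$. Then $V$ is geometrically integral, so a fixed sheet $W^0$ maps onto $V_{\Qbar}$. The stabilizer $G^0$ of $W^0$ in $G$ is transitive on the fibers of this map. Put
$$\mathcal G=\{\Gamma_w:w\in W^0\text{ lies above a point of }Z\}.$$
Each member of $\mathcal G$ has index $|G|$ in $\Pi$, maps onto $G_\Q$, and preserves $W^0$. Hence each $H$ in the closure $\overline{\mathcal G}$ has index at most $|G|$, maps onto $G_\Q$, and preserves $W^0$. In particular $H$ is open, so $\{\Gamma:\Gamma\subseteq H\}$ is a neighborhood of $H$.

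By compactness, there is a finite set $\mathcal H\subseteq\overline{\mathcal G}$ such that every member of $\mathcal G$ is contained in a member of $\mathcal H$. Since $\mathcal G$ is stable under conjugation by $G^0$, we may take $\mathcal H$ to be stable as well. Define $\mathcal G'$ and $\mathcal H'$ in the same way from $Z'$.

\emph{Step 2: a certificate.} Let $X$ be the disjoint union of the $\Q$-varieties $X_H$, over all these strata $V$ and all $H\in\mathcal H$. Define $X'$ likewise. Lemma \ref{lem:twist} gives $Z\subseteq\im X(\Q)$ and $Z'\subseteq\im X'(\Q)$. The variety $X\times_{\A^n}X'$ is a disjoint union of finite \'etale schemes over the strata, so it is smooth. Choose a regular function $u$ that generates the field of constants on each connected component. The product $h$ of the corresponding minimal polynomials is a certificate.

Let $L\in S$. Then $h$ has a root in $L$, so the fiber product has a geometrically integral component over $L$. As $L$ is PAC, it has an $L$-point. Thus for some stratum $V$ and some $H\in\mathcal H$ and $H'\in\mathcal H'$, there are $w,w'\in W^0$ above the same point of $V(L)$ with
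$$\Gamma_w\cap\Pi_L\subseteq H,\qquad\Gamma_{w'}\cap\Pi_L\subseteq H'.$$
Translating $w'$ and conjugating $H'$ by an element of $G^0$, we may assume that $w=w'$. Then $G_L$ lies in the image $G_F$ of $H\cap H'$ in $G_\Q$, so $L\supseteq F$. There are finitely many triples $(V,H,H')$. It remains to show, for each, that $\{L\in S:L\supseteq F\}$ is negligible.

\emph{Step 3: linking $Z$ to $Z'$.} Let $N/\Q$ be finite Galois and contain $F$. Enlarging $N$, we may assume that $U=G_N$ lies in $H\cap H'$. Choose $\Gamma\in\mathcal G$ with $\Gamma U=H$. Next choose an open normal subgroup $U'$ of $G_\Q$ inside $U\cap\Gamma$, and then $\Gamma'\in\mathcal G'$ with $\Gamma'U'=H'$. Since $U'\subseteq\Gamma$ and $U\subseteq H'$, the modular law gives
$$(\Gamma\cap\Gamma')U'=\Gamma\cap H',\qquad(\Gamma\cap H')U=H\cap H'.$$
Therefore $(\Gamma\cap\Gamma')U=H\cap H'$. Let $G_E$ be the image of $\Gamma\cap\Gamma'$ in $G_\Q$. Then $G_EG_N=G_F$, which means that $E\cap N=F$. Also $[E:\Q]=[\Gamma:\Gamma\cap\Gamma']\leq|G|$.

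The graphs $\Gamma$ and $\Gamma'$ agree over $G_E$. So over any field containing $E$, the point of $Z$ giving $\Gamma$ is linked to the point of $Z'$ giving $\Gamma'$. No member of $S$ contains $E$, and Lemma \ref{lem:test} applies.
\end{proof}

\subsection{Subsets of the plane}

\begin{proof}[Proof of Theorem \ref{thm:four}]
For the first assertion it suffices to treat one elliptic coset $Z$, given by $\E,\nu,R,m$. For a positive multiple $k$ of $m$, let $O_k$ be the set of fields $L$ with
$$\E(\Q)\cap k\E(L)\subseteq m\E(\Q).$$
The group $\E(\Q)/k\E(\Q)$ is finite, so this says that finitely many given points are not divisible by $k$ in $\E(L)$. Hence $O_k$ is open. For $L\in O_k$, the set $R+m\E(\Q)+k\E(L)$ is a finite union of translates of $k\E(L)$, and it meets $\E(\Q)$ in $R+m\E(\Q)$. Its image under $\nu$ is definable and has trace $Z$. Thus $O_k\subseteq T_Z$.

For a number field $F$, the group $\E(F)/m\E(\Q)$ is finitely generated, and $\E(\Q)$ maps into its torsion subgroup. If $k$ kills that subgroup, then the multiples of $k$ in the group contain no nonzero torsion, so $F\in O_k$. Number fields are dense in $\Sub$, so $\bigcup_kO_k$ is dense.

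Conversely, suppose that $T_Z$ is not negligible. Theorem \ref{thm:three} provides quasi-finite morphisms $X,X'\to\A^2$ with $Z=\im X(\Q)$ and $\Q^2\setminus Z=\im X'(\Q)$.

Let $V\subseteq\A^2$ be a closed subvariety birational over $\Q$ to $\A^1$ or $\A^2$. Every rational point of $V$ lifts to $X\sqcup X'$. By Hilbert's theorem, $X$ or $X'$ has a rational section over $V$. So $Z$ contains all or none of the rational points of a dense open subset of $V$. Taking $V=\A^2$ reduces us to describing $Z\cap V(\Q)$ for finitely many irreducible curves $V$, and we may assume that $V(\Q)$ is infinite. By Faltings' theorem \cite{Fal}, $V$ is either rational, a case just treated, or birational to an elliptic curve $\E$.

In the latter case, consider an irreducible component of $X\times_{\A^2}V$ with infinitely many rational points. It is a geometrically integral curve dominating $\E$, so it has genus one by Faltings' theorem. On smooth projective models, the map to $\E$ is an isogeny, say of degree $m$, followed by a translation. Its image on rational points is a coset of a subgroup containing $m\E(\Q)$, and hence a finite union of cosets of $m\E(\Q)$. So $Z\cap V(\Q)$ differs by a finite set from a finite union of elliptic cosets. Shrinking $\E^\circ$ and adding single points accounts for the difference.
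\end{proof}

\subsection{Unramified covers do not suffice}
Let $V\subseteq\A^n$ be smooth, integral and locally closed. Let $X\to V$ be the restriction of a finite \'etale morphism to a smooth projective compactification of $V$, all over $\Q$. We call $\im X(\Q)$ an \emph{unramified image}. By the Chevalley--Weil theorem, one Galois number field $N$ splits all fibers over $V(\Q)$. Hence $\im X(L)$ has trace $\im X(\Q)$ whenever $L\cap N=\Q$.

It follows that $T_Z$ is non-meager for every Boolean combination $Z$ of unramified images. For $n\leq2$ the converse holds, by Theorems \ref{thm:one} and \ref{thm:four}. We now show that it fails in general.

\begin{thm}\label{thm:exotic}
Suppose that $\Z$ is Diophantine in $\Q$, as is proved in \cite{BB}. For some $n$, there is a set $Z\subseteq\Q^n$ that is not a Boolean combination of unramified images, although $T_Z$ contains a neighborhood of $\Q$.
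\end{thm}

The first step below is an observation of Kozachinskiy, Pasten and Vidaux \cite[\S2]{KPV}, who used it to refute a conjecture of Corvaja and Zannier on the weak Hilbert property. For purity and the K\"unneth formula for fundamental groups in characteristic zero, see \cite[Expos\'es X and XIII]{SGA}.

\begin{proof}
By Matiyasevich's theorem \cite{Mat}, the powers of $2$ are Diophantine in $\Q$. Pass to a suitable component of the closure of the rational points of a defining variety, and shrink it. We obtain a smooth, geometrically integral affine variety $Y$ with $Y(\Q)$ Zariski dense, and a nonconstant unit $x$ on $Y$ with $x(Y(\Q))\subseteq\pm2^\Z$. Let $\overline Y$ be a smooth projective compactification.

We may assume that $x$ has odd order along some divisor of $\overline Y$. Indeed, otherwise the equations $y^2=cx$, for $c\in\{\pm1,\pm2\}$, define \'etale double covers of $\overline Y$. Every point of $Y(\Q)$ lifts to one of them, so some component has dense rational points. Replacing $(Y,x)$ by the part of this component above $Y$, with the function $y$, halves all multiplicities in the divisor. This can happen only finitely often.

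Let $\Sigma\to Y\times Y$ be the geometrically integral \'etale double cover $y^2=x(p)x(p')$, and let $\iota$ be its involution $y\mapsto-y$. One of the four possible square classes of $x$ is taken on a dense subset of $Y(\Q)$, so $\Sigma(\Q)$ is dense. Embed $\Sigma$ as a closed subvariety of some $\A^n$, and put
$$Z=\{s\in\Sigma(\Q):y(s)>0\}.$$
On $\Sigma(\Q)$ we have $y\in\pm2^\Z$. So if $L$ contains neither $\sqrt{-1}$ nor $\sqrt{-2}$, then $Z$ is the trace of the set of points of $\Sigma(L)$ at which $y$ or $2y$ is a square.

Call a subset of $\Q^n$ \emph{symmetric} if it contains both or neither of $s$ and $\iota s$, for all rational points $s$ of some dense open subset of $\Sigma$. The symmetric sets form a Boolean algebra that does not contain $Z$. We finish by showing that every unramified image, coming from $X\to V$ say, is symmetric.

This is clear unless $V$ contains a dense open subset of $\Sigma$. In that case, the valuative criterion of properness shows that the pullback of $X$ is unramified at every valuation of $\Q(\Sigma)$ trivial on $\Q$. By purity, it extends to a finite \'etale scheme over $\Sigma$. This corresponds to a finite $\pi_1(\Sigma)$-set, and the kernel $\Lambda$ of the action contains the inertia groups of all these valuations. It suffices to extend the action to $\pi_1(Y\times Y)$, for then the fibers over $s$ and $\iota s$ are isomorphic.

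Put $\Delta=\pi_1(Y_{\Qbar})$, and let $\epsilon:\Delta\to\{0,1\}$ be the character modulo $2$ attached to $\sqrt x$. The geometric fundamental group of $Y\times Y$ is $\Delta\times\Delta$. It meets $\pi_1(\Sigma)$ in the pairs $(\gamma_1,\gamma_2)$ with $\epsilon(\gamma_1)=\epsilon(\gamma_2)$. The kernel $J$ of $\Delta\to\pi_1(\overline Y_{\Qbar})$ is topologically generated by the inertia groups of the boundary divisors. One of these contains an element $\tau$ with $\epsilon(\tau)=1$.

Let $I_1,I_2$ be inertia groups of boundary divisors $D_1,D_2$. Then $I_1\times I_2$ is an inertia group for the rank two valuation given by $D_1\times\overline Y\supset D_1\times D_2$. Therefore
$$(I_1\times I_2)\cap\pi_1(\Sigma)\subseteq\Lambda.$$
In particular $(1,\tau^2)\in\Lambda$, so $\gamma\mapsto(\gamma,\tau^{\epsilon(\gamma)})\Lambda$ is a continuous homomorphism on $J$. It kills every inertia group, so it is trivial. The same holds with the factors exchanged. For $\gamma_1,\gamma_2\in J$ with $\epsilon(\gamma_1)=\epsilon(\gamma_2)=i$, we conclude that
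$$(\gamma_1,\gamma_2)=(\gamma_1,\tau^i)\,(\tau^i,\tau^i)^{-1}\,(\tau^i,\gamma_2)\in\Lambda.$$
Thus $(J\times J)\cap\pi_1(\Sigma)\subseteq\Lambda$. The normal subgroup $J\times J$ of $\pi_1(Y\times Y)$ is not contained in the index two subgroup $\pi_1(\Sigma)$, so
$$\pi_1(\Sigma)\big/\big((J\times J)\cap\pi_1(\Sigma)\big)\cong\pi_1(Y\times Y)/(J\times J).$$
The action therefore extends, as required.
\end{proof}

\end{document}
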